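\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\rR}{\mathcal{R}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Mod}{Mod}

\newtheorem{LEM}{Lemma}[section]
\newtheorem{THM}[LEM]{Theorem}
\newtheorem{PROP}[LEM]{Proposition}
\newtheorem{COR}[LEM]{Corollary}
\theoremstyle{definition}
\newtheorem{EXM}[LEM]{Example}

\begin{document}
\title{Highest weight categories via infinite exceptional families}
\author{Claude}
\date{Autonomous unpublished manuscript}

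\begin{abstract}
Bodzenta and Bondal showed that a finite full exceptional sequence and its left dual are the standard and costandard objects of a highest weight heart exactly when neither has negative Ext-groups. They asked how this extends to semi-infinite highest weight categories. We prove the criterion for families indexed by any poset whose bounded chains are finite, and show that it fails for every other poset. We also find the exact range of validity of the accompanying derived equivalence and of the description of highest weight structures by dual pairs. The latter covers the lower finite, upper finite and essentially finite categories of Brundan and Stroppel. For finite sequences with a duality we prove that, conversely, the derived equivalence forces the heart to be highest weight. We give applications to perverse sheaves and to infinitely near points on a surface.
\end{abstract}

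\maketitle
\tableofcontents

\section{Introduction}

Many highest weight categories have infinitely many weights. Rational representations of a reductive group were among the original examples of Cline, Parshall and Scott \cite{CPS}. Brundan and Stroppel \cite{BS} have since organised the infinite theory into three classes: lower finite, upper finite and essentially finite categories. When the set of weights is finite, the standard objects form a full exceptional sequence in the derived category, and the costandard objects form its left dual.

Several results go in the opposite direction, from a finite sequence of objects to a highest weight category. The first is the standardization of Dlab and Ringel \cite{DR}, developed further in \cite{Kr2} and \cite{BB1}. Recently Bodzenta and Bondal \cite[Theorem 1.1]{BB} considered the heart $\aA$ of the $t$-structure glued along a full exceptional sequence $(E_i)$ with left dual $(F_i)$. They proved that $\aA$ is highest weight with standard objects $E_i$ and costandard objects $F_i$ if and only if both sequences have no negative Ext-groups. In that case the ambient category, if DG enhanced, is $\dD^b(\aA)$. They deduced a description of the highest weight structures on an abelian category by dual pairs \cite[Theorem 1.2]{BB}. Related characterizations and DG versions, again for finite sequences, are given in \cite{CW}, \cite[Appendix A]{CC} and \cite{AT}.

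The introduction of \cite{BB} asks how these results extend to the setting of \cite{BS}. For lower finite posets one can exhaust the category by finite pieces and use the $t$-structure of \cite{Bez} with the arguments of \cite{BGS}; compare \cite[Section 2]{FG}. In general there is no such induction. The dual objects are infinite mutations, the standard objects may have infinite length, and there may be no projective objects. In this paper we answer the question and determine exactly which posets are allowed.

Let $\La$ be a poset. A family $(E_\la)_{\la\in\La}$ in a triangulated category $\dD$ is \emph{exceptional} if each $E_\la$ is an exceptional object and $\Hom^\bullet(E_\la,E_\mu)=0$ unless $\la\le\mu$. We call it \emph{full} if $\dD$ has coproducts and the $E_\la$ are compact generators. We do not assume that any Hom-spaces are finite dimensional. A full family has a unique dual family $(F_\la)$ and a glued $t$-structure (Proposition \ref{prop_full}). We consider the condition
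\begin{equation}\label{V}\tag{V}
\Hom^l(E_\la,E_\mu)=0=\Hom^l(F_\la,F_\mu)\quad\text{for all $l<0$ and all $\la,\mu\in\La$.}
\end{equation}
Following \cite{CW}, we call a heart $\aA\subset\dD$ \emph{faithful} if the canonical maps $\Ext^l_\aA(M,N)\to\Hom^l_\dD(M,N)$ are bijective for all $M,N\in\aA$ and all $l$.

\begin{THM}[Theorem \ref{thm_crit}]\label{intro_crit}
Assume that every chain in $\La$ which is bounded above and below is finite. Let $\aA$ be the heart of the $t$-structure on $\dD$ glued along a full exceptional family $(E_\la)_{\la\in\La}$ with dual $(F_\la)$.
\begin{enumerate}
\item $\aA$ is a highest weight category with standard objects $E_\la$ and costandard objects $F_\la$ if and only if \eqref{V} holds.
\item If \eqref{V} holds, then $\aA$ is faithful. If moreover $\dD$ is DG enhanced, then its subcategory of $t$-bounded objects is equivalent to $\dD^b(\aA)$.
\item If in addition $\La$ has no infinite ascending chain, then there is a $t$-exact equivalence of $\dD$ with the unbounded derived category $\dD(\aA)$.
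\end{enumerate}
\end{THM}

The hypothesis holds for all interval finite posets, hence for all posets considered in \cite{CPS} and \cite{BS}. Highest weight categories are defined in this generality in Section \ref{ssec_hw}. The definition agrees with those of \cite{BS} wherever these apply (Proposition \ref{prop_BS}). Moreover, the injective hulls of simple objects in $\aA$ have ascending costandard filtrations, as in \cite{CPS} (Proposition \ref{prop_inj}).

The conditions on $\La$ cannot be relaxed.

\begin{THM}[Theorem \ref{thm_sharp}]
For every poset with an infinite bounded chain, parts (1) and (2) of Theorem \ref{intro_crit} are both false. For every poset with an infinite ascending chain, part (3) is false.
\end{THM}

Finiteness of bounded chains is the conjunction of two conditions:
\begin{itemize}
\item[(A)] $\La$ contains no chain $c_0<c_1<c_2<\dots<c_\infty$;
\item[(D)] $\La$ contains no chain $c_0>c_1>c_2>\dots>c_\infty$.
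\end{itemize}
They play different roles. Condition (A) lets us deduce from \eqref{V} that the $F_\la$ lie in the heart. Condition (D) lets us kill any given morphism of positive degree by a finite extension of the $E_\la$. This replaces the construction of a projective generator in \cite{BB}. When the abelian category is given in advance, only (D) is needed.

\begin{THM}[Theorems \ref{thm_abelian} and \ref{thm_sharp}]\label{intro_ab}
Let $\La$ satisfy (D), and let $\aA$ be a Serre subcategory of a Grothendieck category. Objects $E_\la,F_\la\in\aA$, $\la\in\La$, are the standard and costandard objects of a highest weight structure on $\aA$ if and only if
\begin{itemize}
\item $(E_\la)$ is an exceptional family in $\dD^b(\aA)$ with dual $(F_\la)$, and
\item the objects of $\aA$ which lie in the triangulated subcategory generated by the $E_\la$ generate $\aA$.
\end{itemize}
This is false for every poset violating (D).
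\end{THM}

In particular, Theorem \ref{intro_ab} characterizes all three classes of highest weight categories in \cite{BS}. In Section \ref{ssec_rings} we also extend Theorem \ref{intro_crit} to objects $E_\la$ with arbitrary endomorphism rings.

Our last general result concerns finite sequences. Kalck's algebra \cite{Kal}, as analysed in \cite[Section 4.1]{BB}, gives a faithful glued heart which is not highest weight. We show that a duality rules this out.

\begin{THM}[Theorem \ref{thm_converse}]
Let $\dD$ be generated by a finite exceptional sequence $(E_i)$ with finite dimensional $\Hom^\bullet$-spaces. Assume that an exact anti-equivalence of $\dD$ exchanges each $E_i$ with its dual $F_i$. Then the glued heart is faithful if and only if \eqref{V} holds. In particular, if it is faithful, then it is highest weight.
\end{THM}

Section \ref{sec_ex} contains the counterexamples. In Section \ref{sec_geom} we decide when perverse sheaves of middle perversity on a variety with contractible strata form a faithful heart. We also assemble the null categories of all iterated blow-ups of a surface into one upper finite highest weight category.

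\medskip
\noindent\textbf{Notations.}
Categories are linear over a field $\kk$, which is algebraically closed whenever we refer to the categories of \cite{BS} or to surfaces. We write $\Hom^l(X,Y)=\Hom(X,Y[l])$ and $\Hom^\bullet=\bigoplus_l\Hom^l$. The dual of a graded vector space $V$ is $V^\vee$. Subscripts such as ${\le}\la$ or ${\not>}\la$ stand for the corresponding subsets of $\La$. A class of objects \emph{generates} an abelian category if every nonzero morphism $M\to N$ has nonzero composite with some $X\to M$, where $X$ is in the class.

\section{Preliminaries}

We define highest weight categories without reference to projective generators and compare the definition with those of \cite{BS}. Then we construct the dual family and the glued $t$-structure. No chain condition is imposed on $\La$ in these constructions.

\subsection{Highest weight categories}\label{ssec_hw}

Let $\aA$ be a Serre subcategory of a Grothendieck category. This includes Grothendieck categories, essentially small noetherian categories, and categories of locally finite dimensional modules. Suppose that the isomorphism classes of simple objects are labelled bijectively as $L(\la)$, $\la\in\La$, and that $\End L(\la)=\kk$. For $S\subset\La$, let $\aA_S$ be the Serre subcategory of objects all of whose simple subquotients have labels in $S$.

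We call $\aA$ a \emph{highest weight category} with \emph{standard objects} $\Delta(\la)$ and \emph{costandard objects} $\nabla(\la)$ if the following hold.
\begin{itemize}
\item[(st1)] There is an epimorphism $\Delta(\la)\to L(\la)$ whose kernel lies in $\aA_{<\la}$ and contains every proper subobject. The object $\Delta(\la)$ is projective in $\aA_{\not>\la}$.
\item[(st2)] The class $\fF$ of objects having a finite filtration with standard factors generates $\aA$.
\item[(cost)] $\nabla(\la)$ is an injective hull of $L(\la)$ in $\aA_{\le\la}$.
\end{itemize}
Let $\fF_S\subset\fF$ consist of the objects filtered by the $\Delta(\la)$ with $\la\in S$. The next lemma adapts familiar arguments from \cite{DR}.

\begin{LEM}\label{lem_hw}
Let $\aA$ be a highest weight category.
\begin{enumerate}
\item For an upper set $U$, every $X\in\fF$ has a subobject $X_U\in\fF_U$ with $X/X_U\in\fF_{\La\setminus U}$. It is preserved by all endomorphisms of $X$.
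\item For every epimorphism $M\to\Delta(\la)$ there is a morphism $X\to M$ such that the composite $X\to\Delta(\la)$ is an epimorphism with kernel in $\fF_{>\la}$.
\item We have $\Ext^\bullet(\Delta(\la),\Delta(\la))=\kk=\Ext^\bullet(\Delta(\la),\nabla(\la))$, in degree zero. Further, $\Ext^\bullet(\Delta(\la),\Delta(\mu))=0$ unless $\la\le\mu$, and $\Ext^\bullet(\Delta(\la),\nabla(\mu))=0$ unless $\la=\mu$.
\end{enumerate}
\end{LEM}
\begin{proof}
A nonzero quotient of $\Delta(\la)$ maps onto $L(\la)$. Hence $\Hom(\Delta(\la),M)=0$ unless $L(\la)$ is a subquotient of $M$. The projectivity in (st1) gives $\End\Delta(\la)=\kk$, and $\Ext^1(\Delta(\la),\Delta(\mu))=0$ unless $\la<\mu$. So the factors of $X$ with labels in $U$ can be moved to the bottom of the filtration. As $\Hom(X_U,X/X_U)=0$, this proves (1).

For (2), choose $X\in\fF$ and $X\to M$ with nonzero composite to $L(\la)$. We may replace $X$ by $X_{\ge\la}$. The morphism $X\to\Delta(\la)$ then factors through $X/X_{>\la}\cong\Delta(\la)^{\oplus m}$ and is invertible on one of the summands. Replace $X$ by the preimage of this summand.

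A class in $\Ext^l(\Delta(\la),M)$, $l\ge1$, vanishes on some epimorphism onto $\Delta(\la)$. By (2) it comes from $\Ext^{l-1}(K,M)$ for some $K\in\fF_{>\la}$. Induction on $l$ shows that $\Ext^\bullet(\Delta(\la),\aA_S)=0$ for every lower set $S$ not containing $\la$. Applying this to $K$, we get $\Ext^{>0}(\Delta(\la),\Delta(\la))=0$. The group $\Ext^1(\Delta(\la),\nabla(\mu))$ vanishes by (cost) if $\la\le\mu$, and by the above otherwise. The same induction gives the vanishing in higher degrees. Finally, the image of a nonzero morphism $\Delta(\la)\to\nabla(\mu)$ contains $L(\mu)$ and maps onto $L(\la)$. Therefore $\la=\mu$, and the morphism factors through $L(\la)$.
\end{proof}

We recall the definitions of \cite{BS}. There $\Delta(\la)$ and $\nabla(\la)$ are the projective cover and the injective hull of $L(\la)$ in $\aA_{\le\la}$, and $L(\la)$ is required to occur once in $\Delta(\la)$. The main axiom is
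\begin{itemize}
\item[(P)] the projective cover of $L(\la)$ maps onto $\Delta(\la)$ with kernel in $\fF_{>\la}$.
\end{itemize}
In the \emph{upper finite} case the sets $\{\ge\la\}$ are finite, $\aA$ is the category of locally finite dimensional modules over a locally finite dimensional locally unital algebra, and (P) holds. In the other two cases $\aA$ is an essentially small Hom-finite length category. In the \emph{essentially finite} case $\La$ is interval finite, $\aA$ has enough projectives and injectives, and (P) holds. In the \emph{lower finite} case the sets $\{\le\la\}$ are finite and, for each finite lower set $S$, the category $\aA_S$ is the category of modules over a finite dimensional algebra and satisfies (P).

\begin{PROP}\label{prop_BS}
For $\aA$ and $\La$ of any of these three types, our definition of a highest weight category agrees with that of \cite{BS}.
\end{PROP}
\begin{proof}
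Axiom (P) gives $\Ext^1(\Delta(\la),\aA_{\not>\la})=0$, hence (st1). It also gives (st2), since the projective covers generate. In the lower finite case we apply this inside a subcategory $\aA_S$, with $S$ a finite lower set, which contains the objects in question.

Conversely, assume our axioms. In the lower finite case let $S$ be a finite lower set. The simple, the standard and the costandard objects with labels in $S$ generate the same triangulated subcategory of $\dD^b(\aA)$. By Lemma \ref{lem_hw}(3) its $\Hom^\bullet$-spaces are finite dimensional, and the standard and costandard objects form a dual pair of exceptional sequences. By \cite[Theorem 1.3]{BB}, $\aA_S$ is the category of modules over a finite dimensional algebra. In the other two cases put $S=\La$.

Let $P$ be the projective cover of $L(\la)$ in $\aA_S$, and apply Lemma \ref{lem_hw}(2) to $P\to\Delta(\la)$. The resulting morphism $X\to P$ is onto, so $P$ is a direct summand of $X/X_{\La\setminus S}$. By Lemma \ref{lem_hw}(1), this object has a finite filtration preserved by its endomorphisms, with top factor $\Delta(\la)$ and other factors $\Delta(\mu)^{\oplus m}$, $\mu>\la$. The summand $P$ inherits such a filtration, which proves (P).
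\end{proof}

\subsection{Pairs of dual exceptional families}

Let $(E_\la)$ be an exceptional family in a triangulated category $\dD$. The \emph{support} of $Y\in\dD$ is
\[
\supp Y=\{\la\in\La\mid\Hom^\bullet(E_\la,Y)\ne0\}.
\]
A family $(F_\la)$ is \emph{dual} to $(E_\la)$ if $\supp F_\la=\{\la\}$ and $\Hom^\bullet(E_\la,F_\la)=\kk$, in degree zero.

For $W\subset\La$ and $I\subset\mathbb Z$, let $\tT_W^I$ be the extension closure of the objects $E_\la[-i]$ with $\la\in W$ and $i\in I$. We omit $W$ if $W=\La$, and $I$ if $I=\mathbb Z$. Thus $\tT$ is the triangulated subcategory generated by the family. We put $\fF_W=\tT_W^{\{0\}}$ and $\fF=\fF_\La$.

\begin{LEM}\label{lem_dec}
\begin{enumerate}
\item Let $U$ be an upper set with complement $S$. Every $X\in\tT_W^I$ fits into an exact triangle $X_U\to X\to X_S$ with $X_U\in\tT^I_{W\cap U}$ and $X_S\in\tT^I_{W\cap S}$.
\item If $(F_\la)$ is a dual family, then every $X\in\tT$ is a finite iterated extension of the objects $E_\la\otimes\Hom^\bullet(X,F_\la)^\vee$. In particular, $X\in\tT^{\le0}$ if and only if $\Hom^{<0}(X,F_\la)=0$ for all $\la$.
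\end{enumerate}
\end{LEM}
\begin{proof}
Since $\Hom^\bullet(\tT_U,\tT_S)=0$, every exact triangle with first term in $\tT_S$ and last term in $\tT_U$ splits. By the octahedral axiom the factors of $X$ can therefore be reordered as in (1).

For (2), choose a finite $W$ with $X\in\tT_W$. Use (1) to split off its elements one at a time, always taking a maximal one. Since $E_\la$ is exceptional, the factor in $\tT_{\{\la\}}$ has the form $E_\la\otimes V_\la$ for a finite dimensional graded space $V_\la$. Then $\Hom^\bullet(X,F_\la)=V_\la^\vee$.
\end{proof}

\subsection{$t$-structures glued along exceptional families}

We say that a $t$-structure on $\dD$ is \emph{glued along} $(E_\la)$ if
\begin{itemize}
\item[(G1)] $\dD^{\ge0}=\{Y\mid\Hom^{<0}(E_\la,Y)=0\text{ for all }\la\}$;
\item[(G2)] every morphism from an object of $\fF$ to an object of $\dD^{\le-1}$ factors through an object of $\tT^{\le-1}$.
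\end{itemize}
Condition (G1) implies that $E_\la\in\dD^{\le0}$ and $F_\la\in\dD^{\ge0}$. It also implies that every nonzero object of the heart receives a nonzero morphism from some $E_\la$.

The $t$-structure glued along a finite sequence in \cite{BB} satisfies both conditions. Indeed, \cite[Lemma 2.4]{BB} gives (G1) and
\begin{equation}\label{eq_aisle}
\dD^{\le0}=\{Y\mid\Hom^{<0}(Y,F_i)=0\text{ for all }i\}=\tT^{\le0}.
\end{equation}

\begin{PROP}\label{prop_full}
Let $(E_\la)$ be a full exceptional family in $\dD$. For a lower set $S$, let $\dD_S$ be the subcategory of objects with support in $S$.
\begin{enumerate}
\item $\dD_S$ is the localizing subcategory generated by the $E_\la$, $\la\in S$. Hence $\Hom^\bullet(\dD_S,Z)=0$ whenever $\supp Z\cap S=\emptyset$.
\item There is a dual family $(F_\la)$, unique up to isomorphism. If $\supp Y$ contains no element greater than $\la$, then
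\begin{equation}\label{eq_top}
\Hom(Y,F_\la)\cong\Hom(E_\la,Y)^\vee.
\end{equation}
\item There is a $t$-structure glued along $(E_\la)$. Its truncation functors preserve every $\dD_S$. Its heart is a Grothendieck category, closed under coproducts in $\dD$.
\end{enumerate}
\end{PROP}
\begin{proof}
(1) By compactness, the localizing subcategory in question lies in $\dD_S$. Bousfield localization \cite{Nee} gives for every $Y$ a triangle $Y'\to Y\to Y''$, where $Y'$ lies in this subcategory and $\supp Y''\cap S=\emptyset$. If $Y\in\dD_S$, then $Y''$ has empty support, so $Y''=0$.

(2) Take $S=\{<\la\}$ and $Y=E_\la$. We get a triangle
\begin{equation}\label{eq_G}
G_\la\to E_\la\to F_\la,\qquad\supp G_\la\subset\{<\la\},
\end{equation}
whose last terms form a dual family. If $(F'_\la)$ is another dual family, a nonzero morphism $E_\la\to F'_\la$ factors through $F_\la$ by (1). The cone of the resulting morphism $F_\la\to F'_\la$ has empty support. For $Y$ as in (2), the cone of the evaluation $E_\la\otimes\Hom^\bullet(E_\la,Y)\to Y$ lies in $\dD_{\not\ge\la}$. Applying $\Hom(-,F_\la)$ gives \eqref{eq_top}.

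(3) By \cite[Theorem A.1]{AJS}, the closure of the $E_\la$ under coproducts, extensions and the shift $[1]$ is the aisle $\dD^{\le0}$ of a $t$-structure. It satisfies (G1), and both of its halves are closed under coproducts. The heart of a compactly generated $t$-structure is a Grothendieck category \cite{SS}. The same construction gives a $t$-structure on $\dD_S$, whose two halves lie in $\dD^{\le0}$ and $\dD^{\ge0}$. Hence truncation preserves $\dD_S$.

Condition (G2) follows by a standard compactness argument. Consider the class of objects $Y$ such that every morphism from $\tT$ to $Y$ factors through $\tT^{\le0}$. It contains the $E_\la$ and is closed under $[1]$ and coproducts. It suffices to show that it is closed under extensions. Let $Y'\to Y\to Y''$ be a triangle with outer terms in the class, and let $f\colon X\to Y$ with $X\in\tT$. The composite to $Y''$ factors through some $X\to C''$ with $C''\in\tT^{\le0}$. Let $X'\in\tT$ be the fibre of $X\to C''$. The restriction of $f$ to $X'$ lifts to $Y'$, and the lift factors through some $C'\in\tT^{\le0}$. Then $f$ factors through the homotopy pushout of $C'\leftarrow X'\to X$, which is an extension of $C''$ by $C'$.
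\end{proof}

\section{Highest weight categories via exceptional families}

We first show that, under (D), a glued heart containing both families is highest weight. The criterion and the description of highest weight structures by dual pairs are deduced from this. Then we allow arbitrary endomorphism rings, and finally prove the converse statement for finite sequences.

\subsection{Glued hearts containing a dual pair}

In this subsection $\dD$ is any triangulated category with a $t$-structure glued along an exceptional family $(E_\la)$. We assume that $\La$ satisfies (D), that there is a dual family $(F_\la)$, and that all $E_\la$ and $F_\la$ lie in the heart $\aA$. A \emph{cover} of $X\in\fF$ is an epimorphism $X'\to X$ in $\aA$ with kernel in $\fF$.

\begin{PROP}\label{prop_kill}
Let $Y\in\dD^{\le-1}$.
\begin{enumerate}
\item Every morphism $X\to Y$ with $X\in\fF$ vanishes on some cover of $X$.
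\item Every morphism $E_\la\to Y$ factors through $K[1]$ for some $K\in\fF_{>\la}$.
\end{enumerate}
\end{PROP}
\begin{proof}
Each object of $\fF$ lies in $\fF_U$ for an upper set $U$ generated by finitely many elements. Fix such a $U$. An infinite descending chain in $U$ would be bounded below by one of the generators, so by (D) there is none.

Call $Z\in\dD$ \emph{negligible} if every morphism $X\to Z$ with $X\in\fF_U$ vanishes on a cover with kernel in $\fF_U$. Negligible objects are closed under extensions. Indeed, given a triangle $Z'\to Z\to Z''$, we kill the composite to $Z''$ by one cover, lift the resulting morphism to $Z'$, and kill the lift by a second cover.

We claim that $E_\la[l]$ is negligible for all $\la$ and all $l\ge1$. If $\la\notin U$, then $\Hom^\bullet(\fF_U,E_\la)=0$. For $\la\in U$ we use well-founded induction. So we may assume that all objects of $\tT^{\le-1}_{<\la}$ are negligible. Let $f\colon X\to E_\la[l]$ with $X\in\fF_U$. If $l=1$, then $f$ vanishes on the extension of $X$ by $E_\la$ which it classifies.

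Let $l\ge2$. A nonzero morphism $E_\la\to F_\la$ gives a triangle as in \eqref{eq_G}. Since $\Hom^l(X,F_\la)=0$, the morphism $f$ lifts to $G_\la[l]$. Since $E_\la,F_\la\in\aA$, we have $G_\la[l]\in\dD^{\le1-l}\subset\dD^{\le-1}$. By (G2) the lift factors through a morphism $g\colon C\to G_\la[l]$ with $C\in\tT^{\le-1}$. Consider the triangle $C_{\not<\la}\to C\to C_{<\la}$ of Lemma \ref{lem_dec}. As $\supp G_\la\subset\{<\la\}$, the morphism $g$ vanishes on $C_{\not<\la}$. So $f$ factors through the negligible object $C_{<\la}$, and the claim follows.

Thus all objects of $\tT^{\le-1}$ are negligible, and (G2) gives (1).

By (1), a morphism $E_\la\to Y$ factors through some $E_\la\to K[1]$ with $K\in\fF$. The latter lifts to $K_{>\la}[1]$, because $\Hom^1(E_\la,K_{\not>\la})=0$.
\end{proof}

\begin{THM}\label{thm_heart}
In the situation above, suppose that $\aA$ is a Serre subcategory of a Grothendieck category. Then $\aA$ is a highest weight category with standard objects $E_\la$ and costandard objects $F_\la$.
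\end{THM}
\begin{proof}
\emph{Step 1: $\fF$ generates $\aA$.} Let $M\to N$ be a nonzero morphism with kernel $M'$ and image $N'$. Choose a nonzero morphism $E_\la\to N'$. By Proposition \ref{prop_kill}, the composite $E_\la\to N'\to M'[1]$ vanishes on a cover $X\to E_\la$. So the nonzero morphism $X\to N'$ lifts to $M$.

\emph{Step 2: the Serre subcategories.} For a lower set $S$, put
\[
\bB_S=\{M\in\aA\mid\Hom(E_\nu,M)=0\text{ for all }\nu\notin S\}.
\]
This subcategory is closed under subobjects and extensions, and contains $E_\mu$ and $F_\mu$ for $\mu\in S$. If no element of $S$ is greater than $\la$, then $\Hom(\fF_{>\la},\bB_S)=0$, so Proposition \ref{prop_kill}(2) gives $\Ext^1(E_\la,\bB_S)=0$. Taking $\la\notin S$, we see that $\bB_S$ is closed under quotients, hence is a Serre subcategory. Taking $S=\{\not>\la\}$, we see that $E_\la$ is projective in $\bB_{\not>\la}$.

\emph{Step 3: the simple objects.} Let $L(\la)$ be the image of a nonzero morphism $E_\la\to F_\la$, and $N_\la$ its kernel. A nonzero subobject of $F_\la$ receives a nonzero morphism from some $E_\mu$, so by duality it contains $L(\la)$. Thus $L(\la)$ is simple and essential in $F_\la$.

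A proper subobject $M\subset E_\la$ satisfies $\Hom(E_\la,M)=0$, because $\End E_\la=\kk$. Hence $M\in\bB_{<\la}$. As $L(\la)\notin\bB_{<\la}$, it follows that $M\subset N_\la$. So $L(\la)$ is the only simple quotient of $E_\la$, and every simple object is isomorphic to some $L(\la)$. The inclusion $\Hom(L(\la),L(\mu))\subset\Hom(E_\la,F_\mu)$ shows that the $L(\la)$ are pairwise non-isomorphic and that $\End L(\la)=\kk$.

If $M\in\bB_S$, then all its simple subquotients lie in $\bB_S$, so $M\in\aA_S$. If $M\notin\bB_S$, then there is a nonzero morphism $E_\nu\to M$ with $\nu\notin S$, and its image maps onto $L(\nu)$. Hence $\bB_S=\aA_S$. We have proved (st1) and (st2).

\emph{Step 4: $F_\la$ is injective in $\aA_{\le\la}$.} Let $F_\la\subset M$ with $M\in\aA_{\le\la}$. We show that the inclusion splits. By Zorn's lemma there is a subobject of $M$ which is maximal among those meeting $F_\la$ trivially. Dividing by it, we may assume that $M$ is an essential extension of $F_\la$, and we must show that $M=F_\la$.

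The image of a nonzero morphism $g\colon E_\mu\to M$ contains $L(\la)$, so $\la\le\mu$. Since $M\in\bB_{\le\la}$, we get $\mu=\la$. The object $g(N_\la)\in\aA_{<\la}$ cannot contain $L(\la)$, so it is zero. Thus $g$ lands in $L(\la)\subset F_\la$. Since $\Ext^1(E_\mu,F_\la)=0$, it follows that $\Hom(E_\mu,M/F_\la)=0$ for all $\mu$. Hence $M=F_\la$.
\end{proof}

\subsection{A criterion for the glued heart to be highest weight}

Now let $(E_\la)$ be a full exceptional family in $\dD$, with dual $(F_\la)$ and glued heart $\aA$.

\begin{PROP}\label{prop_F}
Assume (A). If $\Hom^{<0}(F_\la,F_\mu)=0$ for all $\mu$, then $F_\la\in\aA$.
\end{PROP}
\begin{proof}
We know that $F_\la\in\dD^{\ge0}$. Suppose that $Y=\tau^{\ge1}F_\la$ is nonzero. By Proposition \ref{prop_full}(3), its support lies in $\{\le\la\}$. By (A) the support has a maximal element $\mu$. Since $Y\in\dD^{\ge1}$, we have $\Hom^l(E_\mu,Y)\ne0$ for some $l\ge1$. As $F_\mu[-l]\in\dD^{\ge1}$, adjunction and \eqref{eq_top} give
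\[
\Hom(F_\la,F_\mu[-l])\cong\Hom(Y,F_\mu[-l])\cong\Hom^l(E_\mu,Y)^\vee\ne0.
\]
This contradicts the assumption.
\end{proof}

\begin{THM}\label{thm_crit}
Assume (A) and (D).
\begin{enumerate}
\item $\aA$ is a highest weight category with standard objects $E_\la$ and costandard objects $F_\la$ if and only if \eqref{V} holds.
\item If \eqref{V} holds, then $\aA$ is faithful. If moreover $\dD$ is DG enhanced, then its subcategory of $t$-bounded objects is equivalent to $\dD^b(\aA)$.
\item If \eqref{V} holds, $\dD$ is DG enhanced and $\La$ has no infinite ascending chain, then there is a $t$-exact equivalence $\dD\cong\dD(\aA)$.
\end{enumerate}
\end{THM}
\begin{proof}
(1) Objects of a heart have no morphisms of negative degree, so \eqref{V} is necessary. If \eqref{V} holds, then $E_\la\in\aA$ by (G1) and $F_\la\in\aA$ by Proposition \ref{prop_F}. Now apply Theorem \ref{thm_heart}.

(2) Let $M\in\aA$ and let $f\colon M\to Y$ with $Y\in\dD^{\le-1}$. The class $\fF$ is essentially small and generates $\aA$, so there is an epimorphism $\bigoplus X_i\to M$ with $X_i\in\fF$. By Proposition \ref{prop_kill}, each $X_i\to Y$ vanishes on a cover $X'_i$. Coproducts in $\aA$ and in $\dD$ agree. Hence
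\begin{equation}\label{eq_eff}
\text{$f$ vanishes on the epimorphism $\textstyle\bigoplus X'_i\to M$.}
\end{equation}
For $Y=N[l]$ with $N\in\aA$, this says that the functors $\Hom^l(-,N)$, $l\ge1$, are effaceable. So $\aA$ is faithful \cite[3.1.16, 3.1.17]{BBD}. If $\dD$ is DG enhanced, there is a realization functor $\dD^b(\aA)\to\dD$, see \cite{LS}. It is then fully faithful, and its image consists of the $t$-bounded objects.

(3) We use the following theorem of Lurie \cite[Section C.5.4]{Lur}. Consider a presentable stable $\infty$-category with an accessible, right complete $t$-structure compatible with filtered colimits. It is $t$-exactly equivalent to the derived category of its heart provided that
\begin{itemize}
\item[(i)] $\bigcap_n\dD^{\le-n}=0$;
\item[(ii)] every $Y\in\dD^{\le0}$ receives a morphism from an object of the heart which is surjective on $H^0$.
\end{itemize}
By \cite{Kel}, $\dD$ is the derived category of a small DG category. Our $t$-structure is generated by a set of compact generators of $\dD$, so the standing assumptions hold.

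If $Y\ne0$, then $\supp Y$ has a maximal element $\mu$. By \eqref{eq_top}, $Y$ has a nonzero morphism to a shift of $F_\mu\in\dD^{\ge0}$. This proves (i). For (ii), apply \eqref{eq_eff} to the connecting morphism $H^0(Y)\to(\tau^{\le-1}Y)[1]$. The resulting epimorphism onto $H^0(Y)$ lifts to $Y$.
\end{proof}

The heart also satisfies the filtration axiom of \cite{CPS}, in transfinite form. The proof follows the pattern of Donkin's criterion \cite{Don}.

\begin{PROP}\label{prop_inj}
Assume (A), (D) and \eqref{V}. The injective hull $I$ of $L(\la)$ in $\aA$ is the union of a continuous well-ordered chain of subobjects whose first factor is $F_\la$ and whose other factors are of the form $F_\mu$ with $\mu>\la$.
\end{PROP}
\begin{proof}
Call $M\in\aA$ \emph{good} if $\Hom^1(E_\mu,M)=0$ for all $\mu$. By Proposition \ref{prop_kill}(2) and induction, $\Hom^l(E_\mu,M)$ then vanishes for all $l\ge1$. The objects $I$ and $F_\mu$ are good.

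The union $M$ of a chain of good subobjects is good. Indeed, a class in $\Hom^1(E_\mu,M)$ is induced by a morphism $K\to M$ with $K\in\fF$. Each $E_\nu$ has a largest proper subobject, so $K$ is finitely generated. Hence $K\to M$ lands in a member of the chain, and the class vanishes.

Every nonzero subobject of $I$ contains $L(\la)$. So (st1) gives $\supp I\subset\{\ge\la\}$ and $\Hom(E_\la,I)=\kk$. Let $M\subsetneq I$ be good. Then $I/M$ is good, and $\Hom(E_\mu,I/M)=\Hom(E_\mu,I)/\Hom(E_\mu,M)$ for all $\mu$. By (D), the set $\supp(I/M)\subset\{\ge\la\}$ has a minimal element $\mu$. By Proposition \ref{prop_full}(1), $\Hom^\bullet(G_\mu,I/M)=0$. So a nonzero morphism $E_\mu\to I/M$ extends to $F_\mu$. The extension is nonzero on $L(\mu)$, hence is a monomorphism. The preimage of $F_\mu$ in $I$ is again good. Transfinite induction, starting with $M=0$, gives the chain. The weight $\la$ is chosen at the first step and at no other.
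\end{proof}

\begin{COR}\label{cor_upper}
Assume \eqref{V}. Suppose that the sets $\{\ge\la\}$ are finite and that $\Hom^l(E_\la,E_\mu)$ is finite dimensional for $l=0,1$. Then $\aA\cong\Mod A$ for a locally finite dimensional locally unital algebra $A$. The locally finite dimensional $A$-modules form an upper finite highest weight category with standard objects $E_\la$ and costandard objects $F_\la$.
\end{COR}
\begin{proof}
List the weights greater than $\la$ in an order compatible with $\La$. Starting from $E_\la$, take the universal extension by each of the corresponding $E_\mu$ in turn, as in \cite{DR}. We obtain a cover $P_\la\to E_\la$ with $\Ext^1(P_\la,\fF)=0$. All covers of $P_\la$ split, so $P_\la$ is projective by Proposition \ref{prop_kill}(1). The $P_\la$ are compact, and every nonzero object of $\aA$ receives a nonzero morphism from one of them. Hence $\aA\cong\Mod A$ for $A=\bigoplus\Hom(P_\la,P_\mu)$. The spaces of morphisms from $P_\la$ to $P_\mu$, $E_\mu$ and $F_\mu$ are finite dimensional. So the Serre subcategory of locally finite dimensional modules inherits the highest weight structure, and Proposition \ref{prop_BS} applies.
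\end{proof}

\subsection{Highest weight structures via dual pairs}

\begin{THM}\label{thm_abelian}
Assume (D), and let $\aA$ be a Serre subcategory of a Grothendieck category. For objects $E_\la,F_\la\in\aA$ the following are equivalent.
\begin{enumerate}
\item They are the standard and costandard objects of a highest weight structure on $\aA$.
\item $(E_\la)$ is an exceptional family in $\dD^b(\aA)$, the family $(F_\la)$ is dual to it, and $\aA\cap\tT$ generates $\aA$.
\end{enumerate}
\end{THM}
\begin{proof}
Lemma \ref{lem_hw}(3) and (st2) show that (1) implies (2). Assume (2). By Theorem \ref{thm_heart}, it is enough to check that the standard $t$-structure on $\dD=\dD^b(\aA)$ is glued along $(E_\la)$.

Since $F_\la\in\aA$, Lemma \ref{lem_dec}(2) gives $\aA\cap\tT\subset\tT^{\le0}$. Hence every nonzero object of $\aA$ receives a nonzero morphism from some $E_\la[m]$ with $m\ge0$, and necessarily $m=0$. Applying this to the lowest cohomology object of a complex gives (G1).

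Next we claim that, for $X\in\fF$ and any epimorphism $M\to X$, there is a morphism $X'\to M$ with $X'\in\aA\cap\tT$ whose composite to $X$ is onto. It suffices to treat $X=E_\la$: in general we apply this case to each factor of a filtration of $X$ and take the direct sum. Choose $X'\to M$ such that the composite $X'\to E_\la\to F_\la$ is nonzero. Lemma \ref{lem_dec} gives triangles in $\tT^{\le0}$
\[
X'_{\not\le\la}\to X'\to X'_{\le\la},\qquad E_\la\otimes V\to X'_{\le\la}\to X'_{<\la}.
\]
The morphism $X'\to E_\la$ factors through some $h\colon X'_{\le\la}\to E_\la$. Since $\Hom(X'_{<\la},F_\la)=0$, the restriction of $h$ to $E_\la\otimes V$ is nonzero. So $h$ is a split epimorphism. The morphism $X'\to H^0(X'_{\le\la})$ is onto, because $X'_{\not\le\la}\in\dD^{\le0}$. This proves the claim.

Now let $f\colon X\to Y$ with $X\in\fF$, where $Y$ is a complex in degrees $\le-1$. Represent $f$ by a roof $X\leftarrow C\to Y$ with $C$ in degrees $\le0$. Then $f$ vanishes on the epimorphism $C^0\to X$. By the claim, it vanishes on an epimorphism $X'\to X$ with $X'\in\aA\cap\tT$. The kernel $K$ lies in $\aA\cap\tT\subset\tT^{\le0}$, and $f$ factors through $K[1]$. This is (G2).
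\end{proof}

\subsection{Arbitrary endomorphism rings}\label{ssec_rings}

The same arguments give a criterion in the standardly stratified situation. In this subsection $\dD$ need not be $\kk$-linear, and $(-)^\vee=\Hom_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$. Let $(E_\la)$ be compact generators of $\dD$ with $\Hom^\bullet(E_\la,E_\mu)=0$ unless $\la\le\mu$. Assume that $R_\la=\Hom^\bullet(E_\la,E_\la)$ is a ring concentrated in degree zero.

Lemma \ref{lem_dec}(1) and parts (1) and (3) of Proposition \ref{prop_full} remain valid, as their proofs use only semi-orthogonality and compactness. There are now two dual objects for each $\la$. The first is $F_\la$, defined by the triangle \eqref{eq_G}. It has support $\{\la\}$, and $\Hom^\bullet(E_\la,F_\la)=R_\la$. For the second, let $\ell_\la$ be the Bousfield localization killing the $E_\mu$ with $\mu>\la$. It preserves coproducts. By Brown representability, the functor $Y\mapsto\Hom(E_\la,\ell_\la Y)^\vee$ is represented by an object $F_\la^+$.

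\begin{THM}
Assume (A) and (D). All $E_\la$ and $F_\la$ lie in the glued heart $\aA$ if and only if
\[
\Hom^{<0}(E_\la,E_\mu)=0=\Hom^{<0}(F_\la,F^+_\mu)\quad\text{for all }\la,\mu.
\]
In this case $\fF$ generates $\aA$, the $\bB_S$ are Serre subcategories, $E_\la$ is projective in $\bB_{\not>\la}$, and $\bB_{\le\la}/\bB_{<\la}\cong\Mod R_\la$. Parts (2) and (3) of Theorem \ref{thm_crit} hold with this condition in place of \eqref{V}.
\end{THM}
\begin{proof}
If $\supp Y$ has no element greater than $\la$, then $\ell_\la Y=Y$. So \eqref{eq_top} holds with $F_\la^+$ in place of $F_\la$. Taking for $Y$ the shifts of the $E_\mu$ in the definition of $F^+_\la$, we see that $F_\la^+\in\dD^{\ge0}$. This gives the necessity of the condition. Its sufficiency is the proof of Proposition \ref{prop_F}, with $F_\mu^+$ in place of $F_\mu$.

The proof of Proposition \ref{prop_kill} uses the dual objects only through \eqref{eq_G}, the inclusion $F_\la\in\aA$ and the vanishing of $\Hom^l(\fF,F_\la)$ for $l\ne0$. So it applies unchanged, and so do Steps 1 and 2 in the proof of Theorem \ref{thm_heart}. The same is true of the proof of parts (2) and (3) of Theorem \ref{thm_crit}, where we use $F_\mu^+$ in (i). Finally, $\Hom(E_\la,-)\colon\bB_{\le\la}\to\Mod R_\la$ is exact and preserves coproducts, so its left adjoint is fully faithful. It is therefore the quotient functor by its kernel $\bB_{<\la}$.
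\end{proof}

\subsection{Faithful hearts with a duality}

We return to the setting of \cite{BB}. Let $\dD=\tT$ be generated by an exceptional sequence $(E_1,\dots,E_n)$ with finite dimensional $\Hom^\bullet$-spaces. Let $(F_i)$ be its dual and $\aA$ the heart of the glued $t$-structure. This $t$-structure is bounded, and $\aA$ is a length category \cite{Bez}. Let $a_i,b_i\ge0$ be the largest integers such that
\[
\Hom^{-a_i}\Big(\bigoplus_jE_j,E_i\Big)\ne0,\qquad\Hom^{-b_i}\Big(F_i,\bigoplus_jF_j\Big)\ne0.
\]
Condition \eqref{V} says that all $a_i$ and $b_i$ vanish. An exact anti-equivalence exchanging each $E_i$ with $F_i$ gives $a_i=b_i$. We need only the resulting parity. A doubling of degrees by a duality is also the mechanism in \cite{MO}.

\begin{THM}\label{thm_converse}
Assume that $a_i+b_i$ is even for every $i$. Then $\aA$ is faithful if and only if \eqref{V} holds.
\end{THM}
\begin{proof}
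If \eqref{V} holds, then $E_i,F_i\in\aA$ by (G1) and \eqref{eq_aisle}. The proof of Theorem \ref{thm_crit}(2), with finite direct sums, shows that $\aA$ is faithful.

For the converse we need a projective generator, which comes from the silting object of \cite{CC,AT}. Start with $X=E_i$ and, for $j=i+1,\dots,n$ in turn, replace $X$ by the fibre of the canonical morphism $X\to\bigoplus_{l>0}E_j[l]\otimes\Hom^l(X,E_j)^\vee$. The result $Q_i\in\dD^{\le0}$ satisfies $\Hom^{>0}(Q_i,E_j)=0$ for all $j$, so $\Hom(Q_i,\dD^{\le-1})=0$. Thus $H^0(Q_i)$ is projective in $\aA$. It maps onto $H^0(E_i)$, so $P=\bigoplus H^0(Q_i)$ is a projective generator.

Suppose that $\aA$ is faithful. Then $\Hom^l(P,Y)=\Hom(P,H^l(Y))$ for all $Y\in\dD$. By (G1), the lowest nonzero cohomology of $E_i$ is in degree $-a_i$. By \eqref{eq_aisle}, the highest nonzero cohomology of $F_i$ is in degree $b_i$. Hence the lowest nonzero cohomology of
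\[
Z_i=E_i\otimes\Hom^\bullet(P,F_i)^\vee
\]
is in degree $-(a_i+b_i)$.

Let $N$ be the maximum of the numbers $a_j+b_j$, and let $i$ be the largest index at which it is attained. Lemma \ref{lem_dec} gives triangles
\[
P_{>i}\to P\to P_{\le i},\qquad Z_i\to P_{\le i}\to P_{<i},
\]
where $P_{>i}$ and $P_{<i}$ are iterated extensions of the $Z_j$ with $j>i$ and $j<i$ respectively. Since $P_{<i}\in\dD^{\ge-N}$, the nonzero object $H^{-N}(Z_i)$ embeds in $H^{-N}(P_{\le i})$. By parity, $a_j+b_j\le N-2$ for $j>i$. So $H^{1-N}(P_{>i})=0$, and $H^{-N}(P)$ maps onto $H^{-N}(P_{\le i})\ne0$. As $P\in\aA$, we conclude that $N=0$.
\end{proof}

\section{Algebraic examples}\label{sec_ex}

We now show that the chain conditions are necessary. In all the examples the triangulated categories are DG enhanced and the spaces $\Hom^l(E_\la,E_\mu)$ are finite dimensional.

\subsection{Shifted projective modules over a chain}

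Let $C$ be one of the chains
\[
c_0<c_1<\cdots,\qquad c_0<c_1<\dots<c_\infty,\qquad c_0>c_1>\dots>c_\infty.
\]
Let $\mM$ be the category of functors from $C^{\mathrm{op}}$ to vector spaces, and $\dD=\dD(\mM)$. Denote by $P_c$, $S_c$ and $I_c$ the projective, simple and injective functors which take the value $\kk$ on $\{\le c\}$, $\{c\}$ and $\{\ge c\}$ respectively. For a non-decreasing function $s\colon C\to\mathbb Z$, put
\[
E_c=P_c[-s(c)],\qquad F_c=S_c[-s(c)].
\]
Then $(E_c)$ is a full exceptional family with dual $(F_c)$. Let $\aA$ be the glued heart. We abbreviate the index $c_n$ to $n$.

\begin{LEM}\label{lem_chain}
Condition \eqref{V} holds if $s(c)-s(c')\le1$ whenever $c'$ is the immediate predecessor of $c$.
\end{LEM}
\begin{proof}
For $c\le d$, the space $\Hom^\bullet(E_c,E_d)$ is concentrated in degree $s(d)-s(c)\ge0$. Consider now $\Ext^\bullet(S_c,S_d)$ for $c\ne d$. If $c$ is the least element, it vanishes because $S_c$ is projective. If $c$ has an immediate predecessor $c'$, the resolution $P_{c'}\to P_c$ shows that it is nonzero only for $d=c'$, and then only in degree one. This gives a morphism from $F_c$ to $F_{c'}$ of degree $1-s(c)+s(c')\ge0$. The remaining case is $c=c_\infty$ in the second chain. There the injective resolution $I_n\to I_{n+1}$ of $S_n$ shows that $\Ext^\bullet(S_\infty,S_n)=0$.
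\end{proof}

Thus \eqref{V} does not detect a jump of $s$ at a limit point.

\begin{EXM}\label{ex_A}
Let $C=\{c_0<c_1<\dots<c_\infty\}$, with $s(c_n)=0$ and $s(c_\infty)=2$. The kernel $K$ of $P_\infty\to S_\infty$ lies in $\dD^{\ge0}$ by (G1). The non-split extension of $S_\infty$ by $K$ gives a nonzero morphism $F_\infty\to K[-1]\in\dD^{\ge1}$. Hence $F_\infty\notin\aA$.

The heart is not faithful either. Let $M\in\aA$. By (G1) and (G2), the space $V=\Hom^\bullet(E_\infty,M)$ is concentrated in degree zero. The cone $M'$ of $E_\infty\otimes V\to M$ lies in $\dD_{<c_\infty}\cap\dD^{\le0}$. On $\dD_{<c_\infty}$ the glued $t$-structure is the ordinary one, so $\Hom^1(E_0,M')=0$. Since also $\Hom^1(E_0,E_\infty)=0$, we get $\Hom^1(E_0,M)=0$. Thus $E_0$ is projective in $\aA$, whereas $\Hom^2(E_0,E_\infty)=\kk$.
\end{EXM}

\begin{EXM}\label{ex_D}
Let $C=\{c_0>c_1>\dots>c_\infty\}$, with $s(c_n)=2$ and $s(c_\infty)=0$. Every nonzero subobject of $P_c$ is of the form $P_d$, so $\mM$ is hereditary. Let $M\in\aA$, and let $H\in\mM$ be its first cohomology in the ordinary sense. Then $H[-1]$ is a direct summand of $M$. For finite $n$ we have $H(c_n)=\Hom^{-1}(E_n,M)=0$. So $H$ is a direct sum of copies of $E_\infty\in\aA$, and $H[-1]\in\dD^{\ge1}\cap\aA=0$. Hence $\Hom^1(E_\infty,M)=H(c_\infty)=0$. Thus $E_\infty$ is projective in $\aA$, whereas $\Hom^2(E_\infty,E_0)=\kk$. Again $\aA$ is not faithful.
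\end{EXM}

\begin{EXM}\label{ex_unb}
Let $C=\{c_0<c_1<\cdots\}$, with $s(c_n)=n$. For every $N$, the constant functor $\kk$ is the homotopy colimit of the objects $P_n=E_n[n]$ with $n\ge N$. So it is a nonzero object of $\bigcap_N\dD^{\le-N}$. Hence there is no $t$-exact equivalence $\dD\cong\dD(\aA)$.
\end{EXM}

\subsection{A dual pair which is not highest weight}\label{ssec_kalck}

The next example is suggested by Kalck's algebra \cite{Kal}. Its one relation is placed at infinity, and this keeps the dual family inside the abelian category. Let $\rR$ be the category of diagrams
\[
M_*\to M_0\to M_1\to M_2\to\cdots
\]
of finite dimensional vector spaces such that, for $n\gg0$, the map $M_n\to M_{n+1}$ is bijective and the composite $M_*\to M_n$ is zero. This is a noetherian abelian category. For $n\ge0$, let $P_n$ and $I_n$ be the diagrams with $\kk$ and identity maps on the intervals $\{n,n+1,\dots\}$ and $\{*,0,\dots,n\}$ respectively. Let $S$ be the simple object at $*$. We have $\Hom(P_n,M)=M_n$, $\Hom(M,I_n)=M_n^\vee$ and $\Hom(M,S)=M_*^\vee$. So $P_n$ is projective, while $I_n$ and $S$ are injective. For the chain $c_0>c_1>\dots>c_\infty$, put
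\[
E_n=P_n,\qquad E_\infty=F_\infty=S,\qquad F_0=I_0,\qquad F_n=\ker(I_n\to I_{n-1})\quad(n\ge1).
\]
Here $F_n$, $n\ge1$, is the simple object at $n$, with injective resolution $I_n\to I_{n-1}$. The three formulas for Hom show that $(E_c)$ is an exceptional family in $\dD^b(\rR)$ with dual $(F_c)$. It generates $\dD^b(\rR)$ as a triangulated category. Indeed, every object of $\rR$ is an extension of some $S^{\oplus r}$ by a finite direct sum of objects $P_n$ and $P_n/P_m$. So condition (2) of Theorem \ref{thm_abelian} holds.

In an extension $M$ of $S$ by $P_n$ all the maps $M_0\to M_m$ are injective, so $M_*\to M_0$ is zero. Hence $\Ext^1(S,P_n)=0$, and $\fF$ consists of the finite direct sums of the $E_c$. Since $\Hom(P_n,S)=0=\Hom(S,I_0)$, the nonzero morphism $F_0\to E_\infty$ has zero composite with every morphism from $\fF$. So (st2) fails.

\begin{THM}\label{thm_sharp}
If $\La$ violates (A) or (D), then parts (1) and (2) of Theorem \ref{thm_crit} are both false for $\La$. If $\La$ violates (D), then Theorem \ref{thm_abelian} is false for $\La$. If $\La$ has an infinite ascending chain, then the conclusion of Theorem \ref{thm_crit}(3) fails for some family satisfying \eqref{V}.
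\end{THM}
\begin{proof}
An example over a chain $C\subset\La$ gives one over $\La$: for each element of $\La\setminus C$, add a completely orthogonal copy of the category of vector spaces, or of its derived category. So we may assume that $\La$ is one of our three chains. Examples \ref{ex_A}--\ref{ex_unb} satisfy \eqref{V} by Lemma \ref{lem_chain}.

Example \ref{ex_unb} gives the last assertion, and the category $\rR$ gives the second. If (A) fails, Example \ref{ex_A} refutes both (1) and (2). If (D) fails, Example \ref{ex_D} refutes (2). To refute (1) in this case, take the homotopy category of complexes of injective objects of $\operatorname{Ind}\rR$. It is compactly generated, and its compact objects form $\dD^b(\rR)$ \cite[Proposition 2.3]{Kr1}. The family $(E_c)$ above is full in it and satisfies \eqref{V}. The morphism $F_0\to E_\infty$ again contradicts (st2).
\end{proof}

\section{Geometric applications}\label{sec_geom}

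We apply Theorem \ref{thm_converse} to perverse sheaves, and Theorem \ref{thm_crit} to the system of all iterated blow-ups of a surface.

\subsection{Perverse sheaves}

Let $X$ be a complex algebraic variety with a finite algebraic Whitney stratification into contractible strata $j_S\colon S\to X$. Let $\dD$ be the bounded derived category of sheaves constructible with respect to this stratification, and $\aA\subset\dD$ the category of perverse sheaves of middle perversity.

\begin{COR}
The realization functor $\dD^b(\aA)\to\dD$ is an equivalence if and only if $j_{S!}\kk_S[\dim S]$ is perverse for every stratum $S$. In this case $\aA$ is a highest weight category.
\end{COR}
\begin{proof}
The perverse $t$-structure is glued along the exceptional sequence $E_S=j_{S!}\kk_S[\dim S]$, whose dual is $F_S=j_{S*}\kk_S[\dim S]$. Verdier duality exchanges $E_S$ and $F_S$. So \eqref{V} holds if and only if all $E_S$ are perverse. Now apply Theorems \ref{thm_converse} and \ref{thm_heart}.
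\end{proof}

The sufficiency of the condition is known, see \cite{BGS} and \cite[Section 5.1]{BB}. Cipriani and Woolf \cite{CW} prove its necessity under the additional assumption that $\aA$ is highest weight. They also remark that they know no faithful perverse heart which fails to be serially faithful. For the middle perversity and contractible strata, the corollary shows that there is none, since its condition passes to closed unions of strata.

\subsection{Infinitely near points on a surface}

Let $Y$ be a smooth surface. Let $\La$ be the set of its closed points and of all points infinitely near to them, with $q\le p$ if $q$ is equal or infinitely near to $p$. The sets $\{\ge p\}$ are finite, and $\La$ has no minimal elements.

A finite upper set $U$ determines an iterated blow-up $f_U\colon X_U\to Y$ and its null category
\[
\cC_U=\{E\in\dD^b(\operatorname{Coh}X_U)\mid Rf_{U*}E=0\}.
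\]
For $p\in U$, let $R_p\subset X_U$ be the total transform of the exceptional curve over $p$. By \cite[Section 5.3]{BB}, the sheaves $E_p=\mathcal O_{R_p}(R_p)$ form an exceptional family generating $\cC_U$, and its dual family in $\cC_U$ consists of sheaves. Note that incomparable points give disjoint divisors $R_p$. For $U\subset U'$, derived pull-back is a fully faithful functor $\cC_U\to\cC_{U'}$ which preserves the $E_p$. Let $\dD$ be the derived category of the colimit of the $\cC_U$, taken at the level of DG enhancements. Then $(E_p)_{p\in\La}$ is a full exceptional family in $\dD$.

\begin{THM}
There is an equivalence $\dD\cong\dD(\Mod A)$, where $A$ is a locally finite dimensional locally unital algebra. The locally finite dimensional $A$-modules form an upper finite highest weight category with weight poset $\La$ and standard objects $\mathcal O_{R_p}(R_p)$.
\end{THM}
\begin{proof}
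By Theorem \ref{thm_crit} and Corollary \ref{cor_upper}, it suffices to check \eqref{V}. Given $p,q\in\La$, choose a finite upper set $U$ containing both. The objects $E_p$ and $E_q$ are sheaves on $X_U$, so $\Hom^{<0}(E_p,E_q)=0$.

Mutating $F_p$ through the finitely many $E_r$, $r\in U$, gives a triangle $F_p^U\to F_p\to Z_p$ with $F_p^U\in\cC_U$ and $Z_p\in\dD_{\La\setminus U}$. The $F_p^U$ form the dual family in $\cC_U$, so they are sheaves. We have $\Hom^\bullet(Z_p,F_q)=0$ by Proposition \ref{prop_full}(1), and $\Hom^\bullet(F_p^U,Z_q)=0$. Therefore $\Hom^\bullet(F_p,F_q)\cong\Hom^\bullet(F_p^U,F_q^U)$, which vanishes in negative degrees.
\end{proof}

\end{document}
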